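\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cla}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\aB}{a_{\mathrm{B}}}
\newcommand{\aBM}{a_{\mathrm{BM}}}

\title{Measurable Arboricity: Unbounded Gaps and Decomposition Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the measurable arboricity of a bounded-degree graphing is not bounded by any function of its arboricity. For every $\varepsilon>0$, we construct a Cayley graph of fractional arboricity at most $1+\varepsilon$ in which every invariant random forest has edge density at most $\varepsilon$. For small $\varepsilon$, the graphing of any free measure-preserving action of the group is therefore a union of two forests, but not of fewer than $1/\varepsilon$ measurable forests.

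We also prove that the gap is at most one under hyperfiniteness and in the setting of Baire category. A locally finite Borel graph of finite fractional arboricity $\gamma$ decomposes into $\lfloor\gamma\rfloor+1$ Borel forests off a meager set. If the graph is hyperfinite, the same holds off a null set, for every Borel probability measure. In both settings, the formula of Nash-Williams thus holds exactly unless $\gamma$ is an integer. An example with $\gamma=2$ shows that this exception is needed for Baire category.
\end{abstract}

\section{Introduction}

Decomposing a graph into forests is one of the basic covering problems of combinatorics. The \emph{arboricity} $a(G)$ of a graph $G$ is the least number of forests that partition its edge set. A forest on $n$ vertices has at most $n-1$ edges, so $a(G)$ is at least the \emph{fractional arboricity}
\[
\gamma(G)=\sup\left\{\frac{|E(H)|}{|V(H)|-1}\ \middle|\ H\text{ is a finite subgraph of }G,\ |V(H)|\geq2\right\}.
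\]
Nash-Williams~\cite{NW} proved that $a(G)=\lceil\gamma(G)\rceil$ for finite graphs. By compactness, the formula holds for all graphs with $\gamma(G)<\infty$.

Compactness gives no control over the measurability of the forests. For a Borel graph $G$, one therefore considers the \emph{Borel arboricity} $\aB(G)$, where the forests must be Borel. Discarding a null set gives the \emph{measurable arboricity} $a_\mu(G)$, and discarding a meager set gives the \emph{Baire measurable arboricity} $\aBM(G)$. Measurable arboricity was among the topics of the 2022 AIM workshop on descriptive graph theory~\cite{AIM}; see also~\cite{BIS}. The first question about these parameters is how far they can be from $a(G)$ when $G$ is locally finite. To our knowledge, it has been open whether $a_\mu(G)$ is bounded by any function of $a(G)$.

We answer this question in the negative, already for measure-preserving graphs of bounded degree and arboricity two. We then show that such examples cannot be hyperfinite and have no counterpart for Baire category.

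\subsection{Previous Work on Definable Decompositions}

Earlier results bear on the question from three directions.

Many classical theorems are known to fail in the definable setting. Marks~\cite{Marks} constructed $d$-regular acyclic Borel graphs with Borel chromatic number $d+1$, and Kun~\cite{Kun} showed that Hall's theorem fails for acyclic graphings. These examples say nothing about arboricity, since an acyclic Borel graph is itself a Borel forest. One can try to glue cycles along their edges in a tree-like pattern instead, but if every edge lies on several of the cycles, then the degrees become infinite.

The closest positive result is due to B\'erczi, Imolay, and Schweitzer~\cite{BIS}. They characterize the graphings that can be approximately covered by $k$ \emph{hyperfinite} forests, and they obtain exact partitions when the relevant rank inequalities hold with a margin. Their criterion gives the case of Theorem~\ref{thm:hyperfinite} in which the degrees are bounded and the measure is invariant. In general, however, it concerns a different parameter: a $d$-regular acyclic graphing is a single forest, but it needs at least $d/2$ hyperfinite forests. Invariant forests that are far from hyperfinite have been studied in group theory, for instance by Epstein and Monod~\cite{EM} and by Thom~\cite{Thom}. For finite graphs, distributed algorithms for nearly optimal forest decompositions were given by Harris, Su, and Vu~\cite{HSV}.

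Finally, our positive results have models in matching theory. Marks and Unger~\cite{MU} found Baire measurable matchings under Hall's condition with a margin. Under the same condition, Bernshteyn, Bowen, and Weilacher~\cite{BBW} found measurable matchings in hyperfinite graphs, for arbitrary measures. Bowen and Weilacher~\cite{BW} proved definable versions of K\H{o}nig's edge-coloring theorem with one extra color. All of these concern constraints that can be checked in balls of bounded radius, which is not the case for acyclicity.

\subsection{Our Results}

Our main result is Theorem~\ref{thm:cayley}. For every $\varepsilon>0$, it gives a Cayley graph $G$ of a finitely generated group such that
\[
\gamma(G)\leq1+\varepsilon
\qquad\text{and}\qquad
\bE\deg_\omega(o)\leq\varepsilon\deg_G(o)
\]
for every invariant random forest $\omega\subseteq E(G)$ and every vertex $o$. It follows that there are graphings of arboricity two and arbitrarily large measurable arboricity; see Corollary~\ref{cor:gap}. The obstruction applies to all invariant random forests, so it cannot be removed by passing to an extension of the action.

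In the other direction, let $G$ be a locally finite Borel graph with $\gamma(G)<\infty$. In Theorem~\ref{thm:hyperfinite}, we prove that
\[
a_\mu(G)\leq\lfloor\gamma(G)\rfloor+1
\]
for every Borel probability measure $\mu$ with respect to which $G$ is hyperfinite. In Theorem~\ref{thm:baire}, we prove without any further assumption that
\[
\aBM(G)\leq\lfloor\gamma(G)\rfloor+1.
\]
The right-hand side equals $a(G)$ when $\gamma(G)$ is not an integer, and $a(G)+1$ otherwise. Proposition~\ref{prop:sharp} gives a graph with $\gamma(G)=2$ and $\aBM(G)=3$. We do not know whether the extra forest is ever needed in the hyperfinite theorem. Lastly, Theorem~\ref{thm:borel} shows that $\aB(G)\leq a(G)+1$ for graphs of asymptotic separation index at most one.

\subsection{Organization and Reading Guide}

Section~\ref{sec:cayley} contains the construction and uses no descriptive set theory. Hyperfinite graphs are treated in Section~\ref{sec:hyperfinite}, and Baire measurable and Borel decompositions in Section~\ref{sec:baire}. These three sections can be read independently. Section~\ref{sec:further} lists the remaining questions. For background on descriptive set theory, we refer to Kechris~\cite{Kechris}.

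\subsection{Tools and Notation}

We write $[k]=\{1,\dots,k\}$ and $\bZ_N=\bZ/N\bZ$. Graphs are simple and locally finite. For a vertex set $X$, the induced subgraph is $G[X]$ and its edge set is $E[X]$. For a finite edge set $S$, we write $V(S)$ for its set of endpoints and $r(S)$ for its rank in the cycle matroid. Thus $r(S)$ is $|V(S)|$ minus the number of components of $(V(S),S)$. Distances from an edge are measured from its nearer endpoint. A \emph{$k$-decomposition} of a graph is a coloring of its edges with $k$ colors that has no monochromatic cycle.

A \emph{Borel graph} $G=(V,E)$ has a standard Borel vertex space and a Borel edge set. The parameter $\aB(G)$ is the least $k$ for which $G$ has a Borel $k$-decomposition. Given a Borel probability measure $\mu$ on $V$, the parameter $a_\mu(G)$ is the least $k$ for which some Borel map $E\to[k]$ is a $k$-decomposition of the component of $\mu$-almost every vertex. When $V$ is a Polish space, $\aBM(G)$ is defined in the same way, with a comeager set of vertices.

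The graph $G$ is \emph{$\mu$-hyperfinite} if, on some conull Borel union of components, its connectedness relation is an increasing union of Borel equivalence relations with finite classes. A \emph{graphing} is a bounded-degree Borel graph together with a probability measure that is invariant under the connectedness relation.

We often make a choice on every class of a finite Borel equivalence relation. Such choices can be made in a Borel way: fix a Borel linear order on $V$, and fix one choice for each of the countably many isomorphism types of the finite ordered structures involved.

We use two classical results on matroids. The first is the partition theorem of Edmonds and Fulkerson~\cite{EF}.

\begin{prop}\label{prop:union}
Let $r_1,\dots,r_k$ be the rank functions of matroids on a finite set $S_0$. Then $S_0$ can be partitioned into $k$ sets, independent in the respective matroids, if and only if $|S|\leq\sum_{i=1}^k r_i(S)$ for every $S\subseteq S_0$.
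\end{prop}

We apply it to extend partial colorings. If the edges already colored $i$ form a forest $P_i$, then the sets of uncolored edges that can be added to $P_i$ without creating a cycle are the independent sets of a matroid with rank function
\begin{equation}\label{eq:contract}
r_i(S)=r(S\cup P_i)-|P_i|.
\end{equation}

The second result follows from the polyhedral theorems of Edmonds~\cite{Edm70,Edm71}.

\begin{prop}\label{prop:round}
Let $(V,E)$ be a finite graph, and let $x\colon E\times[k]\to[0,1]$ satisfy $\sum_i x(e,i)=1$ for every $e\in E$. Suppose that
\begin{equation}\label{eq:forest}
\sum_{e\in E[X]}x(e,i)\leq|X|-1
\end{equation}
for every nonempty $X\subseteq V$ and every $i\in[k]$. Then there is a random $k$-decomposition $c$ with $\bP(c(e)=i)=x(e,i)$ for all $e$ and $i$.
\end{prop}

\begin{proof}
Consider two matroids on $E\times[k]$: the direct sum of $k$ copies of the cycle matroid, and the partition matroid that allows one pair $(e,i)$ for each $e$. Together with nonnegativity, the inequalities \eqref{eq:forest} describe the forest polytope~\cite{Edm71}. Hence $x$ lies in the independence polytopes of both matroids. By the matroid intersection polytope theorem~\cite{Edm70}, it is a convex combination of common independent sets. Since $\sum_i x(e,i)=1$, each of these sets contains exactly one pair $(e,i)$ for every $e$, so it is a $k$-decomposition.
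\end{proof}

\section{Sparse Cayley Graphs without Dense Invariant Forests}
\label{sec:cayley}

This section proves the main theorem. Throughout, $\ell\geq2$ is an even integer and $N\geq3$ is an integer.

\subsection{Outline of the Proof}

An invariant random subgraph of the $N$-regular tree with edge density $\delta$ contains a proportion at least roughly $\delta^\ell$ of the paths of length $\ell$. On the other hand, a forest in a subdivision of $K_{N,N}$ contains less than a proportion $2/N$ of the subdivided edges. We therefore glue copies of the tree, called \emph{sheets}, so that every path of length $\ell$ in a sheet becomes a subdivided edge of a $K_{N,N}$. This forces invariant forests to have small density.

The gluing must keep the degrees finite and the finite subgraphs sparse. We index the sheets by a group with one generator for each gluing, in which two generators commute exactly when their gluings involve a common vertex. These relations make the degrees finite. Since the generators satisfy no further commutation relations, each sheet meets the sheets with shorter indices only in vertices that are far apart, and this gives sparsity. Amalgamating many copies of a sparse structure in order to force a monochromatic configuration is an idea from Ramsey theory; compare the partite construction of Ne\v{s}et\v{r}il and R\"odl~\cite{NR}.

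\subsection{Auxiliary Lemmas}

We begin with the configurations along which the sheets are glued. Let
\[
F=\langle s_j\ (j\in\bZ_N)\mid s_j^2=1\rangle,
\]
and let $\bT$ be the $N$-regular tree on $F$ with edges $\{u,us_j\}$. The group $F$ acts on $\bT$ by left multiplication. Let $\theta$ be the automorphism of $F$ given by $\theta(s_j)=s_{j+1}$.

For $v\in F$ and a reduced word $x\in F$ of length $\ell$, consider the $N$ paths from $v$ to the vertices $v\theta^j(x)$, where $j\in\bZ_N$. We call their union a \emph{spider} with \emph{center} $v$. The paths are its \emph{legs}, and the vertices $v\theta^j(x)$ are its \emph{feet}. The words $\theta^j(x)$ have distinct first letters, so the legs meet only in $v$, and distinct feet are at distance $2\ell$. Every path of length $\ell$ starting at $v$ is a leg of exactly one spider with center $v$. In particular, there are $(N-1)^{\ell-1}$ spiders with center $v$. The action of $F$ maps spiders to spiders.

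\begin{lem}\label{lem:spiders}
Suppose that two distinct spiders have a common foot. Then their centers are distinct and at distance at most $2\ell$, and any two distinct vertices among their feet are at distance at least $2\ell$.
\end{lem}

\begin{proof}
Let $u$ be a common foot, and let $v$ and $v'$ be the centers. Both are at distance $\ell$ from $u$. They are distinct, because a center and a foot determine the spider. Let $w\neq u$ be a foot of the first spider and $w'\neq u$ a foot of the second. The paths from $u$ to $w$ and from $u$ to $w'$ have length $2\ell$, and their midpoints are $v$ and $v'$. They therefore share fewer than $\ell$ edges, so the distance between $w$ and $w'$ exceeds $2\ell$. All other pairs consist of two feet of one spider.
\end{proof}

We next recall graph products of cyclic groups. Let $T$ be the vertex set of a graph, and set
\begin{equation}\label{eq:product}
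W=\langle T\mid t^N=1\text{ for }t\in T,\quad tt'=t't\text{ for adjacent }t,t'\in T\rangle.
\end{equation}
A \emph{word} is a sequence of \emph{syllables} $t^m$ with $t\in T$ and $0<m<N$. It is \emph{reduced} if any two syllables with the same generator $t$ are separated by a syllable whose generator is neither equal nor adjacent to $t$. A \emph{shuffle} interchanges two consecutive syllables with adjacent generators. The normal form theorem of Green~\cite{Green}, see also~\cite{HM}, states that every element of $W$ is represented by a reduced word, and that this word is unique up to shuffles.

Let $|g|$ be the number of syllables in a reduced word for $g$. Let $D(g)\subseteq T$ be the set of generators that occur in the last syllable of some reduced word for $g$. The following facts are standard.

\begin{lem}\label{lem:normal}
Let $W$ be given by \eqref{eq:product}.
\begin{enumerate}[label=(\alph*),itemsep=0em]
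\item For every $g\in W$, the elements of $D(g)$ are pairwise adjacent.
\item Let $K\subseteq T$ consist of pairwise adjacent generators. Then every left coset of $\langle K\rangle$ has a unique shortest element, and every other element $g'$ of the coset satisfies $D(g')\cap K\neq\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
If $t\neq t'$ are not adjacent, then shuffles do not change the subsequence formed by the $t$-syllables and the $t'$-syllables. Hence $t$ and $t'$ cannot both lie in $D(g)$. This proves (a).

For (b), let $g$ be a shortest element of the coset, and fix a reduced word for $g$. We have $D(g)\cap K=\emptyset$, since otherwise a last syllable could be cancelled within the coset. So if $t\in K$ occurs in the word, then its last occurrence is followed by a syllable whose generator is not adjacent to $t$. Write any $h\in\langle K\rangle\setminus\{1\}$ as a product of syllables with distinct generators from $K$. Appending these syllables to the word for $g$ gives a reduced word. Thus $|gh|>|g|$ and $D(gh)\cap K\neq\emptyset$.
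\end{proof}

\subsection{The Construction}

The group $F$ is residually finite. Choose a homomorphism $\pi$ from $F$ onto a finite group $\Lambda$ whose kernel contains no nontrivial element of length at most $2\ell$. Fix $\lambda\in\Lambda$. By Lemma~\ref{lem:spiders}, the spiders with center in $\pi^{-1}(\lambda)$ have pairwise disjoint sets of feet. Adding singletons to these sets, we obtain a partition $\cP_\lambda$ of $F$. Put
\[
T=\{(\lambda,B)\mid\lambda\in\Lambda,\ B\in\cP_\lambda\},
\]
and declare distinct elements $(\lambda,B)$ and $(\lambda',B')$ adjacent if $B\cap B'\neq\emptyset$. Let $W$ be the group \eqref{eq:product}.

For $u\in F$, let $T_u=\{(\lambda,B)\in T\mid u\in B\}$ and $W_u=\langle T_u\rangle$. The set $T_u$ consists of pairwise adjacent generators, one for each $\lambda\in\Lambda$. Let $\varphi\colon W\to\bZ_N^\Lambda$ be the homomorphism that sends $(\lambda,B)$ to the unit vector indexed by $\lambda$. Then $\varphi$ maps each $W_u$ isomorphically onto $\bZ_N^\Lambda$.

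We now define the graph $G$. Its vertices are the pairs
\[
[g,u]=(gW_u,u),\qquad g\in W,\ u\in F.
\]
For every $g\in W$ and every edge $\{u,u'\}$ of $\bT$, we put an edge between $[g,u]$ and $[g,u']$. For fixed $g$, these edges form a copy $\bT_g$ of $\bT$, which we call a \emph{sheet}. The sheets containing $[g,u]$ are exactly those indexed by the elements of $gW_u$. We regard edges of different sheets as different; Lemma~\ref{lem:cayley} shows that no parallel edges arise.

Call the vertex $[g,u]$ \emph{new} in $\bT_g$ if $g$ is the shortest element of $gW_u$, and \emph{old} in $\bT_g$ otherwise. By Lemma~\ref{lem:normal}(b), every vertex is new in exactly one sheet, and all other sheets containing it have strictly longer indices.

\begin{lem}\label{lem:old}
Any two distinct old vertices of a sheet are at distance at least $2\ell$ in that sheet.
\end{lem}

\begin{proof}
Let $[g,u]$ and $[g,u']$ be old in $\bT_g$, with $u\neq u'$. By Lemma~\ref{lem:normal}(b), the set $D(g)$ contains generators $(\lambda,B)$ and $(\lambda',B')$ with $u\in B$ and $u'\in B'$. By Lemma~\ref{lem:normal}(a), they are equal or adjacent, so $B\cap B'\neq\emptyset$. If one of the two sets contains both $u$ and $u'$, then $u$ and $u'$ are feet of one spider. Otherwise, neither set is a singleton. Then $B$ and $B'$ are the sets of feet of two distinct spiders with a common foot, and Lemma~\ref{lem:spiders} applies.
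\end{proof}

The group $F$ acts on $T$ by $f(\lambda,B)=(\pi(f)\lambda,fB)$, and this action preserves adjacency. It induces automorphisms $g\mapsto{}^fg$ of $W$ with ${}^fW_u=W_{fu}$. Hence $\widehat\Gamma=W\rtimes F$ acts on $G$ by
\[
(h,f)[g,u]=[h\cdot{}^fg,\ fu],
\]
mapping sheets to sheets. The vector $\varphi({}^fg)$ is obtained from $\varphi(g)$ by permuting coordinates. So $\ker\varphi$ is $F$-invariant, and we may define the subgroup $\Gamma=\ker\varphi\rtimes F$ of $\widehat\Gamma$. Let $o=[1,1]$.

\begin{lem}\label{lem:cayley}
The graph $G$ is simple, connected, and regular of degree $N^{|\Lambda|+1}$. The group $\Gamma$ acts freely and transitively on its vertices. Consequently, $G$ is a Cayley graph of $\Gamma$ with respect to a finite symmetric generating set.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:old}, every edge of a sheet has an endpoint that is new in that sheet. If distinct sheets $\bT_g$ and $\bT_{g'}$ contained parallel edges, we would get both $|g|<|g'|$ and $|g'|<|g|$. So $G$ is simple. Every vertex lies in $N^{|\Lambda|}$ sheets, which gives the degree. For $t=(\lambda,B)$ and $u\in B$, the sheets $\bT_g$ and $\bT_{gt}$ share the vertex $[g,u]$. Since $T$ generates $W$, the graph is connected.

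The stabilizer of $o$ in $\widehat\Gamma$ is $W_1$, which meets $\ker\varphi$ trivially. Moreover, every coset $gW_u$ contains an element $h\in\ker\varphi$, and then $[g,u]=(h,u)o$. Thus $\Gamma$ acts freely and transitively. The orbit map of $o$ identifies $G$ with the Cayley graph of $\Gamma$ whose generators are the elements that move $o$ to a neighbor.
\end{proof}

The separation of the old vertices also bounds the density of finite subgraphs.

\begin{prop}\label{prop:sparse}
We have $\gamma(G)\leq\ell/(\ell-1)$.
\end{prop}

\begin{proof}
Put $\beta=\ell/(\ell-1)$, and let $S$ be a finite nonempty set of edges. We show that $|S|\leq\beta(|V(S)|-1)$. A \emph{piece} is a connected component of the graph formed by the edges of $S$ in one sheet. If a piece has $y$ vertices that are new in its sheet and $z$ that are old, then it has $y+z-1$ edges.

Suppose that $z\geq2$. From each old vertex of the piece, walk $\ell-1$ steps along the path towards another old vertex of the piece. By Lemma~\ref{lem:old}, the vertices reached are new, and the walks from different old vertices are disjoint. Hence $y\geq(\ell-1)z$, and the piece has at most $\beta y$ edges. The same bound is clear when $z\leq1$.

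Each vertex of $V(S)$ is new in at most one piece. Consider a piece in a sheet $\bT_g$ with $|g|$ as small as possible. If it has an old vertex, then this vertex is new in no piece, so the numbers $y$ sum to at most $|V(S)|-1$. If it has no old vertex, then it has only $y-1\leq\beta(y-1)$ edges. In both cases, summing over the pieces gives $|S|\leq\beta(|V(S)|-1)$.
\end{proof}

\subsection{Invariant Forests}

A \emph{$\Gamma$-invariant random forest} is a random acyclic set $\omega\subseteq E(G)$ whose law is invariant under $\Gamma$. Its \emph{density} is $\bE\deg_\omega(o)/\deg_G(o)$.

\begin{prop}\label{prop:density}
The density $\delta$ of every $\Gamma$-invariant random forest in $G$ satisfies $\delta^\ell\leq(\ell+1)/N$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:cayley}, the finite stabilizer $W_1$ of $o$ contains exactly one element of each left coset of $\Gamma$ in $\widehat\Gamma$. Translate $\omega$ by an independent uniformly random element of $W_1$. The resulting random forest is $\widehat\Gamma$-invariant and has the same degree at $o$. We may therefore assume that $\omega$ is $\widehat\Gamma$-invariant.

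Let $A$ be the set of edges of $\omega$ in the sheet $\bT_1$, which we identify with $\bT$. The law of $A$ is $F$-invariant. The group $W_1$ permutes the sheets through $o$ transitively, so $\bE\deg_A(1)=\delta N$. Let $w$ be the expected number of walks of length $\ell$ in $A$ that start at $1$. We bound $w$ from both sides.

\begin{cla}\label{cla:upper}
We have $w\leq(\ell+1)N^{\ell-1}$.
\end{cla}

\begin{proof}[Proof of claim]
Consider a spider with center $1$ and set of feet $B$, and let $t=(\pi(1),B)\in T$. If $u\in B$, then $t\in W_u$, so the vertices $[t^m,u]$ with $0\leq m<N$ coincide. If $u\notin B$, then $t\notin T_u$, so $\langle t\rangle\cap W_u=\{1\}$ by the normal form theorem, and these vertices are distinct. Hence the copies of the spider in the sheets $\bT_{t^m}$ form a subdivision of $K_{N,N}$. Its branch vertices are the $N$ centers and the $N$ feet, and its subdivided edges are the $N^2$ legs.

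The forest $\omega$ contains at most $2N-1$ of these legs entirely. By invariance under $t$, each of the $N$ copies contributes the same expected number. So the expected number of legs of the spider that lie in $A$ is less than $2$. Summing over the spiders with center $1$, we see that paths contribute at most $2N^{\ell-1}$ to $w$. Every other walk uses the same edge in two consecutive steps, and there are at most $(\ell-1)N^{\ell-1}$ such walks.
\end{proof}

The lower bound is the even case of the Blakley--Roy inequality~\cite{BR}, in an invariant form.

\begin{cla}\label{cla:lower}
We have $w\geq(\delta N)^\ell$.
\end{cla}

\begin{proof}[Proof of claim]
On the $L^2$-space of the law of $A$, define a bounded operator $Q$ by
\[
(Q\psi)(A)=\sum_{j\in\bZ_N}\mathbf 1\bigl[\{1,s_j\}\in A\bigr]\,\psi(s_jA).
\]
The map $A\mapsto s_jA$ is a measure-preserving involution that preserves the event $\{1,s_j\}\in A$. Thus $Q$ is self-adjoint. By induction, $(Q^n\mathbf 1)(A)$ is the number of walks of length $n$ in $A$ that start at $1$. Since $\ell$ is even, Jensen's inequality for the spectral measure of the unit vector $\mathbf 1$ gives
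\[
w=\langle Q^\ell\mathbf 1,\mathbf 1\rangle\geq\langle Q\mathbf 1,\mathbf 1\rangle^\ell=(\delta N)^\ell.\qedhere
\]
\end{proof}

Comparing Claims~\ref{cla:upper} and~\ref{cla:lower} proves the proposition.
\end{proof}

We can now choose the parameters.

\begin{thm}\label{thm:cayley}
For every $\varepsilon>0$, there are a finitely generated group $\Gamma$ and a locally finite Cayley graph $G$ of $\Gamma$ such that $\gamma(G)\leq1+\varepsilon$ and every $\Gamma$-invariant random forest in $G$ has density at most $\varepsilon$.
\end{thm}

\begin{proof}
Choose an even $\ell\geq2$ with $1/(\ell-1)\leq\varepsilon$, and then $N\geq3$ with $(\ell+1)/N\leq\varepsilon^\ell$. Apply Lemma~\ref{lem:cayley} and Propositions~\ref{prop:sparse} and~\ref{prop:density}.
\end{proof}

\begin{cor}\label{cor:gap}
For every positive integer $k$, there is a graphing $(\cG,\mu)$ with $a(\cG)=2$ and $\aB(\cG)\geq a_\mu(\cG)>k$.
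\end{cor}

\begin{proof}
Take $\Gamma$ and $G$ from Theorem~\ref{thm:cayley} with $\varepsilon=1/(k+1)$. Since $\gamma(G)<2$ and $G$ is not itself a forest, $a(G)=2$. Let $\Gamma$ act freely on a standard probability space $(X,\mu)$, preserving $\mu$; the free part of a Bernoulli shift is an example. Let $\cG$ join $x$ to $sx$ for every generator $s$. For each $x\in X$, the map $g\mapsto g^{-1}x$ is an isomorphism from $G$ onto the component of $x$. In particular, $a(\cG)=2$.

Suppose that a Borel coloring is a $k$-decomposition of almost every component. Pulling it back along this isomorphism, with $x$ sampled from $\mu$, partitions $E(G)$ into $k$ random forests. Replacing $x$ by $hx$ translates these forests by $h$, so they are $\Gamma$-invariant. Their densities sum to $1$, contradicting $k\varepsilon<1$.
\end{proof}

\begin{rem}
The disjoint union of these graphings, with weights $2^{-k}$, is a locally finite measure-preserving graph of arboricity two that has no decomposition into finitely many measurable forests.
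\end{rem}

\section{Hyperfinite Graphs}
\label{sec:hyperfinite}

A hyperfinite graph is an increasing union of graphs with finite components, and the theorem of Nash-Williams applies to each of them. To obtain a limit, we must pass from one decomposition to the next while changing few edges.

\subsection{Extending Decompositions with Few Changes}

A decomposition of an induced subgraph need not extend to the whole graph. The next lemma repairs it at random, so that the probability of recoloring an edge decays exponentially with its distance from the boundary. The rate does not depend on the degrees or on the size of the graph. We use the convention $q^\infty=0$.

\begin{lem}\label{lem:decay}
Let $0<q<1$, and let $H=(V,E)$ be a finite graph with $\gamma(H)\leq qk$. Let $U\subseteq V$, let $c$ be a $k$-decomposition of $H[U]$, and let $d$ denote the distance to $V\setminus U$. Then there is a random $k$-decomposition $c'$ of $H$ such that
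\[
\bP\bigl(c'(e)\neq c(e)\bigr)\leq q^{d(e)}\qquad\text{for every }e\in E[U].
\]
\end{lem}

\begin{proof}
For $j\geq0$, define
\[
y_j(e,i)=
\begin{cases}
\mathbf 1[c(e)=i],&\text{if }d(e)>j,\\
1/k,&\text{if }d(e)\leq j,
\end{cases}
\qquad\text{and set}\qquad
x=(1-q)\sum_{j=0}^\infty q^jy_j.
\]
Then $\sum_i x(e,i)=1$ for every $e\in E$, and $x(e,c(e))\geq1-q^{d(e)}$ for every $e\in E[U]$. By Proposition~\ref{prop:round}, it suffices to verify \eqref{eq:forest}.

Fix a color $i$ and a nonempty set $X\subseteq V$. Put $X_j=\{v\in X\mid d(v)\leq j\}$ and $t_j=\min\{|X_j|,|X|-1\}$. The edges $e\in E[X]$ with $d(e)>j$ and $c(e)=i$ form a forest on $X\setminus X_j$, so there are at most $|X|-1-t_j$ of them. The edges $e\in E[X]$ with $d(e)\leq j$ have both endpoints in $X_{j+1}$, so there are at most $qk\,t_{j+1}$ of them. Therefore,
\[
\sum_{e\in E[X]}y_j(e,i)\leq|X|-1-t_j+q\,t_{j+1}.
\]
After multiplying by $(1-q)q^j$, the last two terms telescope, and we obtain
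\[
\sum_{e\in E[X]}x(e,i)\leq|X|-1-(1-q)t_0\leq|X|-1.\qedhere
\]
\end{proof}

\subsection{Measurable Decompositions}

We make the changes summable and apply the Borel--Cantelli lemma, as Lyons and Nazarov~\cite{LN} did for matchings and as is done for matroid intersection in~\cite{BIS}. Lemma~\ref{lem:decay} controls every edge separately, so Fubini's theorem lets us handle measures that are not invariant. This use of randomness follows~\cite{BBW}.

\begin{thm}\label{thm:hyperfinite}
Let $G=(V,E)$ be a locally finite Borel graph with $\gamma(G)<\infty$, and let $\mu$ be a Borel probability measure on $V$. If $G$ is $\mu$-hyperfinite, then $a_\mu(G)\leq\lfloor\gamma(G)\rfloor+1$.
\end{thm}

\begin{proof}
Let $k=\lfloor\gamma(G)\rfloor+1$, and choose $0<q<1$ with $\gamma(G)\leq qk$. After discarding a null union of components, the connectedness relation is the union of finite Borel equivalence relations $R_1\subseteq R_2\subseteq\cdots$.

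By the Lusin--Novikov theorem, there are Borel maps $h_1,h_2,\dots$ from the non-isolated vertices to $E$ such that the edges $h_j(v)$ exhaust the component of $v$. Let $\nu=\sum_j2^{-j}(h_j)_*\mu$. This is a finite measure on $E$, and every $\nu$-null set of edges is disjoint from the component of $\mu$-almost every vertex.

Let $E_n$ be the set of edges that lie inside an $R_n$-class. Let $B_n$ be the set of endpoints of the edges in $E\setminus E_n$, and let $d_n(e)$ be the distance in $G$ from $e$ to $B_n$. Since balls are finite, $d_n(e)\to\infty$ for every $e$. By dominated convergence, we may pass to a subsequence and assume that
\begin{equation}\label{eq:summable}
\int_Eq^{d_n(e)}\,\mathrm d\nu(e)\leq2^{-n}\qquad\text{for every }n.
\end{equation}

We construct Borel $k$-decompositions $c_n$ of the graphs $(V,E_n)$. For $c_1$, apply the theorem of Nash-Williams in each $R_1$-class. Suppose that $c_n$ is given, and let $K$ be an $R_{n+1}$-class. Every edge induced by $U=K\setminus B_n$ lies in $E_n$. We may therefore apply Lemma~\ref{lem:decay} to $G[K]$, the set $U$, and the restriction of $c_n$. The distance in $G[K]$ from an edge $e$ to $K\setminus U$ is at least $d_n(e)$.

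Represent the resulting random decomposition as a step function of a uniform variable $\tau\in[0,1]$, chosen according to the ordered isomorphism type of the data. Using the same $\tau$ in all classes gives $k$-decompositions $c^\tau$ of $(V,E_{n+1})$ such that $(\tau,e)\mapsto c^\tau(e)$ is Borel. Let $Z^\tau$ consist of the edges with $d_n(e)=0$, together with the edges for which $d_n(e)>0$ and $c^\tau(e)\neq c_n(e)$. Each edge $e$ belongs to $Z^\tau$ with probability at most $q^{d_n(e)}$. By Fubini's theorem and \eqref{eq:summable}, there is a $\tau$ with $\nu(Z^\tau)\leq2^{-n}$. Set $c_{n+1}=c^\tau$.

By the Borel--Cantelli lemma, $c_n(e)$ is eventually constant for $\nu$-almost every $e$. Let $c(e)$ be the limit where it exists, and $1$ elsewhere. For $\mu$-almost every vertex, the limit exists on every edge of its component. On any cycle in such a component, $c$ agrees with $c_n$ for all large $n$, so the cycle is not monochromatic.
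\end{proof}

\section{Baire Measurable and Borel Decompositions}
\label{sec:baire}

We now turn to decompositions that are built by extending partial colorings. The finite input in this section is Proposition~\ref{prop:union}.

\subsection{Baire Category}

Let $p\colon P\to[k]$ be a coloring of some set $P$ of edges. Call a finite subgraph $H$ \emph{bad for $p$} if it has no $k$-decomposition that agrees with $p$ on $P\cap E(H)$. By compactness, $p$ extends to a $k$-decomposition of $G$ if and only if there is no bad subgraph. When $\gamma(G)<k$, a minimal bad subgraph must contain many colored edges.

\begin{lem}\label{lem:bad}
Let $0<\eta<1$, and suppose that $\gamma(G)\leq(1-\eta)k$. Then every minimal bad subgraph $H$ is connected and satisfies $|P\cap E(H)|>\eta(|V(H)|-1)$.
\end{lem}

\begin{proof}
Decompositions of different components can be combined, so $H$ is connected. Let $P_i$ be the set of edges of $H$ colored $i$ by $p$. Put $m=|P\cap E(H)|$, $v=|V(H)|$, and $S_0=E(H)\setminus P$. If some $P_i$ contains a cycle, then $H$ is this cycle and $m=v$, as required.

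Otherwise, Proposition~\ref{prop:union} gives $S\subseteq S_0$ with $|S|>\sum_ir_i(S)$, where $r_i$ is defined by \eqref{eq:contract}. The subgraph with edge set $S\cup P_1\cup\dots\cup P_k$ is then bad, so $S=S_0$ by minimality. The set $S\cup P_i$ is obtained from $E(H)$ by deleting $m-|P_i|$ edges, and hence $r_i(S)\geq v-1-m$. It follows that
\[
k(v-1-m)<|S|\leq(1-\eta)k(v-1),
\]
which gives $m>\eta(v-1)$.
\end{proof}

We combine this lemma with the method of Marks and Unger~\cite{MU}, in which choices are made independently on sparser and sparser sets.

\begin{thm}\label{thm:baire}
Let $G=(V,E)$ be a locally finite Borel graph on a Polish space, with $\gamma(G)<\infty$. Then $\aBM(G)\leq\lfloor\gamma(G)\rfloor+1$.
\end{thm}

\begin{proof}
Let $k=\lfloor\gamma(G)\rfloor+1$, and choose $0<\eta<1$ with $\gamma(G)\leq(1-\eta)k$. Choose integers $\rho_n\geq2(n+1)/\eta$, for $n\geq1$, with $\sum_n1/\rho_n\leq\eta/2$. Call an edge set \emph{$\rho$-sparse} if its edges are at pairwise distance greater than $2\rho$. A connected subgraph with $v$ vertices contains at most $1+v/\rho$ edges of such a set. Indeed, if it contains at least two, choose one endpoint of each. The balls of radius $\rho$ in the subgraph around these vertices are disjoint, and each has at least $\rho$ vertices.

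Every locally finite Borel graph has a countable Borel proper coloring~\cite{KST}. Hence, for each $n$, there is a partition of $E$ into $\rho_n$-sparse Borel sets $C_{n,j}$, $j\in\bN$. For a fixed edge $e$, the set of sequences $\alpha\in\bN^\bN$ with $e\in\bigcup_nC_{n,\alpha(n)}$ is open and dense. Components are countable, so the Kuratowski--Ulam theorem gives one $\alpha$ such that the sets $A_n=C_{n,\alpha(n)}$ cover all edges in the components of a comeager set of vertices.

We construct Borel colorings $p_n\colon A_1\cup\dots\cup A_n\to[k]$, each extending the previous one, that have no bad subgraph. The empty coloring $p_0$ has none, by the theorem of Nash-Williams. Suppose that $p_{n-1}$ is given, and let $e\in A_n$ be uncolored. Since $p_{n-1}$ extends to a $k$-decomposition of $G$, we can color the single edge $e$ without creating a bad subgraph. Let $p_n(e)$ be the least color with this property. The definition only quantifies over the finite subgraphs of the component of $e$, so $p_n$ is Borel.

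Suppose that $H$ is a minimal bad subgraph for $p_n$, with $v$ vertices. Lemma~\ref{lem:bad} gives
\[
\eta(v-1)<\sum_{j=1}^n\left(1+\frac{v}{\rho_j}\right)\leq n+\frac{\eta v}{2}.
\]
Thus $v<2(n+1)/\eta\leq\rho_n$. Since $H$ is connected, it contains at most one edge of $A_n$. So $H$ is bad either for $p_{n-1}$ or for its extension to that single edge, a contradiction.

The union of the colorings $p_n$ is Borel and has no monochromatic cycle. Giving the remaining edges color $1$ completes the proof.
\end{proof}

In particular, the graphings of Corollary~\ref{cor:gap} have Baire measurable arboricity two, for every compatible Polish topology. When $\gamma(G)$ is an integer, the extra forest can be necessary.

\begin{prop}\label{prop:sharp}
There is a Borel graph $G$ on a Polish space, of maximum degree at most $6$, with $\gamma(G)=a(G)=2$ and $\aBM(G)=3$.
\end{prop}

\begin{proof}
Let $F=\langle s_1,s_2,s_3\mid s_j^2=1\rangle$, and let $X$ be the free part of the shift $\{0,1\}^F$, which is a dense $G_\delta$ set. Each orbit in $X$ is a $3$-regular tree with edges $\{x,s_jx\}$. Fix a Borel linear order on $X$. The vertex set of $G$ is $X\times[3]$, and each set $\{x\}\times[3]$ spans a triangle. Whenever $x<y=s_jx$, write $[3]\setminus\{j\}=\{i,i'\}$ with $i<i'$, and add the three edges
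\[
\{(x,i),(y,i)\},\qquad\{(x,i'),(y,i')\},\qquad\{(x,i),(y,i')\}.
\]
The degrees are at most $6$. Each component can be built from one triangle by repeatedly adding a vertex with two earlier neighbors, so $a(G)=2$. A subtree of an orbit with $n$ vertices gives a subgraph with $v=3n$ vertices and $2v-3$ edges. Hence $\gamma(G)=2$, and $\aBM(G)\leq3$ by Theorem~\ref{thm:baire}.

Suppose that a Borel coloring is a $2$-decomposition over an invariant comeager Borel set $X'\subseteq X$. For $x\in X'$, there is a unique $j$ such that the two triangle edges at $(x,j)$ have the same color. Fix $j$ for which the set $X_j$ of such points is nonmeager, and hence comeager in a nonempty open set. The shift is topologically mixing, so $X_j\cap w^{-1}X_j\neq\emptyset$ for all but finitely many $w\in F$. Choose such a $w$ whose reduced word begins and ends with $s_j$, and let $x,wx\in X_j$.

Let $H$ be the subgraph given by the path from $x$ to $wx$, and let $v$ be its number of vertices. In $H$, the vertices $(x,j)$ and $(wx,j)$ are incident only with their triangle edges. Each of them is therefore isolated in one of the two forests. So the two forests have at least four components in total on $V(H)$, and at most $2v-4$ edges. This contradicts $|E(H)|=2v-3$.
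\end{proof}

\subsection{Graphs of Separation Index One}

Following Conley, Jackson, Marks, Seward, and Tucker-Drob~\cite{CJMST}, a Borel graph has \emph{asymptotic separation index at most one} if the following holds for every $\rho$. There is a Borel set $U$ such that both $U$ and its complement induce only finite components in the graph that joins vertices at distance at most $\rho$. As shown in~\cite{CJMST}, this includes all graphs of finite Borel asymptotic dimension. For such graphs, no exceptional set is needed. As in~\cite{BW}, we spend one extra color on well-separated layers.

\begin{thm}\label{thm:borel}
Let $G$ be a locally finite Borel graph of finite arboricity and asymptotic separation index at most one. Then $\aB(G)\leq a(G)+1$.
\end{thm}

\begin{proof}
We may assume that $k=a(G)\geq1$. Let $R=6k+3$, and choose $U$ for $\rho=2R+1$. The \emph{level} of a vertex or an edge is its distance to $U$. The vertices of level at least $1$ induce a graph $G^+$ with finite components, and those of level at most $R$ induce a graph $G^-$ with finite components. Choose a Borel $k$-decomposition $c^+$ of $G^+$, and root each of its monochromatic trees.

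We first cut the monochromatic paths, using an extra color $0$. For $i\in[k]$, put $m_i=2k+4i$. For every vertex of level $m_i$ or $m_i+1$ that has a parent in color $i$, recolor the edge to this parent with $0$. These edges have their endpoints in levels $m_i-1,\dots,m_i+2$, and these ranges are disjoint for different $i$. So color $0$ is a forest. Let $P_0,\dots,P_k$ be the resulting color classes on the edges of level at least $2k+1$.

No path in a single class $P_i$ joins level $2k+1$ to level $R$. This is clear for $i=0$. For $i\geq1$, such a path would contain vertices of levels $m_i$ and $m_i+1$, and it would use the parent edge of neither. But a path in a rooted tree uses the parent edges of all but one of its vertices.

It remains to color the edges of level at most $2k$. Let $H$ be a component of $G^-$, let $c^-$ be any $k$-decomposition of $H$, and define $r_0,\dots,r_k$ by \eqref{eq:contract} from the forests $P_i\cap E(H)$. Let $S$ be a set of edges of $H$ of level at most $2k$, and let $n_j$ be the number of vertices of $V(S)$ of level $j$. Since $|V(S)|\leq2r(S)$, there is a $j\in[2k]$ with $kn_j\leq r(S)$.

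Partition $S$ into sets $S_1,\dots,S_k$, using $c^-$ on the edges of level less than $j$ and $c^+$ on the others. For $i\in[k]$, the set $S_i\cup(P_i\cap E(H))$ is an edge-disjoint union of two forests that share at most $n_j$ vertices. Identifying two vertices lowers the rank by at most one, so $r_i(S)\geq|S_i|-n_j$. No edge of $P_0$ meets $V(S)$, so $r_0(S)=r(S)$. Therefore,
\[
\sum_{i=0}^kr_i(S)\geq r(S)+|S|-kn_j\geq|S|.
\]
By Proposition~\ref{prop:union}, the coloring extends to a $(k+1)$-decomposition of $H$.

Choose such an extension in every component of $G^-$. A monochromatic cycle in the resulting Borel coloring must contain an edge of level at most $2k$, and it cannot lie in $G^-$. It would therefore contain a path in some $P_i$ from level $2k+1$ to level $R$, which is impossible.
\end{proof}

\section{Further Directions}
\label{sec:further}

We close with three questions that our arguments leave open.

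\paragraph{The integer case.}
Does $a_\mu(G)=a(G)$ hold for every locally finite $\mu$-hyperfinite graph of finite arboricity? By Theorem~\ref{thm:hyperfinite}, only integer values of $\gamma(G)$ are in question. Lemma~\ref{lem:decay} gives no decay in that case.

\paragraph{Other groups.}
If $\Gamma$ is amenable, then the compact space of $a(G)$-decompositions of a Cayley graph $G$ carries an invariant measure. So the groups in Theorem~\ref{thm:cayley} must be non-amenable once $\varepsilon<1/2$. It would be interesting to know whether every finitely generated non-amenable group has such Cayley graphs. We do not know this even for free groups.

\paragraph{Dependence on the degree.}
The degree $N^{|\Lambda|+1}$ in our construction is very large compared with the resulting lower bound on the measurable arboricity. It remains to determine how fast the measurable arboricity of a graphing of arboricity two can grow with its maximum degree.

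\end{document}
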